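\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}

\def\Proof{{\sl Proof.}\ }
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\la{\langle}
\def\ra{\rangle}
\def\wdeg{\mathrm{wdeg}\,}
\def\Aut{\mathrm{Aut}}
\def\id{\mathrm{id}}

\title[Automorphisms of free algebras of rank two]{Automorphisms of free dendriform, Rota--Baxter and Zinbiel algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the free dendriform, tridendriform, associative differential or associative Rota--Baxter algebra in two variables over an arbitrary field. We prove that all automorphisms of $F$ are tame and that $\Aut(F)$ is an amalgamated product of its linear and triangular subgroups. The proof rests on a general criterion for nonsymmetric operads. We also prove that, in characteristic zero, the automorphisms of the free Zinbiel algebra in two variables are exactly those induced by polynomial automorphisms of the plane fixing the origin. Hence they are tame. In positive characteristic this algebra has wild automorphisms.
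\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a variety of algebras is whether the automorphisms of its free algebras are tame, that is, products of elementary automorphisms. For the polynomial algebra $K[x,y]$ a positive answer was given by H.~Jung \cite{Jung} and W.~van der Kulk \cite{Kulk}. In the early 1970s, L.~Makar-Limanov \cite{ML} and A.~Czerniakiewicz \cite{Cz} deduced from their theorem the same answer for the free associative algebra $K\la x,y\ra$. Later it was obtained for two-generated free right-symmetric algebras \cite{KMLU} and, in characteristic zero, for two-generated free Poisson algebras \cite{MLTU}.

The answer depends on the variety, even in rank two. Wild automorphisms are known for two-generated free Leibniz algebras \cite{AMU} and for commutative differential polynomial algebras in two variables with at least two derivations \cite{DNU}. In rank three, U.~Umirbaev \cite{Um} showed that the Anick automorphism of the free associative algebra is wild in characteristic zero.

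The main general source of positive answers is a theorem of J.~Lewin \cite{Lewin}. It applies to Nielsen--Schreier varieties, in which homogeneous elements are independent as soon as none of them is expressed through the others. V.~Dotsenko and U.~Umirbaev \cite{DU} found an effective operadic criterion for this property. However, the property fails whenever the variety has an associative product, because the square and the cube of a generator commute.

This is the situation for the Zinbiel (dual Leibniz) algebras \cite{Lo95} and dendriform algebras \cite{Lo01} of J.-L.~Loday, for tridendriform algebras \cite{LR}, and for associative algebras equipped with a derivation or a Rota--Baxter operator. Their free algebras have explicit bases \cite{EG,Lo95,Lo01,LR}, and the structure of free Zinbiel algebras was studied further by A.~Naurazbekova \cite{Na}. As far as we know, tameness in rank two has not been decided for any of these five varieties.

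We decide it for all of them. Our main theorem says that the automorphisms of the two-generated free algebra over a nonsymmetric operad are tame if the operad has no zero divisors and composition in the first argument satisfies a divisibility condition. The latter holds when the operations form a free associative algebra under this composition. No restriction on the field is needed. The theorem applies directly to dendriform, tridendriform and associative differential algebras, and an additional argument covers Rota--Baxter algebras of every weight. For associative algebras it recovers the result of \cite{Cz,ML} without using the Jung--van der Kulk theorem. Zinbiel algebras require a different method, and here tameness holds if and only if the characteristic is zero.

Several of our tools are known. Lemma \ref{free} is a step of P.~Cohn's weak algorithm \cite{Cohn}, which V.~Shpilrain and J.-T.~Yu \cite{SY} applied to coordinates of $K\la x,y\ra$. Passing from an additive group action to its highest homogeneous part is the technique of H.~Derksen, O.~Hadas and L.~Makar-Limanov \cite{DHM}. The way from an amalgamated product to triangulation of derivations follows \cite{ANK}. Our freeness condition is a one-sided counterpart of the freeness of enveloping algebras used in \cite{DU}.

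Section 2 fixes notation and proves a division lemma. In Section 3 we determine the highest parts of coordinates, and in Section 4 we derive the criterion. Sections 5, 6 and 7 treat dendriform and differential algebras, Rota--Baxter algebras, and Zinbiel algebras, respectively.

\section{Structure of free algebras}

Let $K$ be a field. Algebras of the varieties considered are not assumed to have an identity element. An \emph{operad} $\cP$ will mean a nonsymmetric operad of vector spaces $\cP(n)$, $n\geq1$, with partial compositions $\circ_i$ and identity $\id\in\cP(1)$ (see \cite{LV}). The free $\cP$-algebra on a set $X$ is
$$\cP\la X\ra=\bigoplus_v\cP(|v|)\otimes v,$$
where $v$ runs over the nonempty words in $X$ and $|v|$ is the length. We write its elements as $a=\sum\mu_v(v)$. The words with $\mu_v\neq0$ are the \emph{words of $a$}, and $a$ \emph{contains} a letter if one of its words does.

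Our first condition is the absence of zero divisors:

\smallskip
(A) \emph{$\mu\circ_i\nu\neq0$ for all nonzero operations $\mu,\nu$ and all $i$.}
\smallskip

Compare words in $x,y,z$ first by the number of letters $z$, then by length, and then lexicographically. This order is compatible with concatenation. The largest word of $a$ is its \emph{leading word}. Under (A), if $\mu,a_1,\ldots,a_n$ are nonzero, then the leading word of $\mu(a_1,\ldots,a_n)$ is the product of the leading words of the $a_i$.

\begin{lemma}\label{words} Let $\cP$ satisfy $\mathrm{(A)}$ and let $0\neq a\in\cP\la x,y,z\ra$.

$(a)$ If $0\neq Q\in\cP\la t\ra$, then $Q(a)\neq0$.

$(b)$ If $a$ contains $z$ and $H\in\cP\la x,y\ra$ contains $x$, then $H(a,y)$ contains $z$.
\end{lemma}
\Proof Let $u$ be the leading word of $a$. In $(a)$ the terms of $Q$ produce distinct leading words $u^n$, so they do not cancel.

In $(b)$ we have $u=y^iu'$, where $u'$ begins with $x$ or $z$. The substitution $x\mapsto u$, $y\mapsto y$ is injective on words. Indeed, if the image of a word begins with $y^j$ followed by another letter, then the word begins with $y^{j-i}x$, and we continue by induction. Thus the terms of $H$ again produce distinct leading words. One of them contains $z$, and hence so does the largest. $\Box$

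\smallskip
Put $R_\cP\la X\ra=\bigoplus_v\cP(|v|+1)\otimes v$, where the empty word is now allowed. We regard $\mu\otimes v$ as the operator $\mu(\bullet,v):a\mapsto\mu(a,v)$. This is a unital associative algebra with product
$$\mu(\bullet,v)\,\nu(\bullet,u)=(\mu\circ_1\nu)(\bullet,uv).$$
Sorting words by their first letter, we see that $\cP\la X\ra$ is a free left $R_\cP\la X\ra$-module with basis $X$. A homomorphism $\theta$ of free algebras induces a homomorphism of the algebras $R_\cP$, and $\theta(ra)=\theta(r)\theta(a)$. Under (A), leading words show that $R_\cP\la x,y,z\ra$ is a domain, that $ra\neq0$ for nonzero $r$ and $a$, and that the degree of $ra$ in $z$ is the sum of the degrees of $r$ and $a$ in $z$.

Order $\Gamma=\mathbb Q\times\mathbb Q$ lexicographically. Let $\cH$ be a $\mathbb Z$-graded operad. For $\mu\in\cH(n)$ homogeneous of degree $d$ set $|\mu|=(n-1,d)\in\Gamma$, so that $|\mu\circ_i\nu|=|\mu|+|\nu|$. Our second condition is:

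\smallskip
(B) \emph{If $\mu\circ_1\nu=\mu'\circ_1\nu'$ for nonzero homogeneous operations and $|\mu|\geq|\mu'|$, then $\mu=\mu'\circ_1\kappa$ for a homogeneous operation $\kappa$.}
\smallskip

\begin{lemma}\label{free} Suppose that $(\bigoplus_n\cH(n),\circ_1)$ is a free unital associative algebra on homogeneous generators $\gamma$ with $|\gamma|>(0,0)$. Then $\cH$ satisfies $\mathrm{(B)}$.
\end{lemma}
\Proof Let a monomial $m$ in the generators occur in $\nu$ with coefficient $\alpha\neq0$. Consider the linear map that deletes the suffix $m$ from a monomial and kills the monomials without this suffix. It sends $\mu\circ_1\nu$ to $\alpha\mu$. Since $|m|=|\nu|\leq|\nu'|$, it sends $\mu'\circ_1\nu'$ to $\mu'\circ_1\kappa$, where $\kappa$ is the image of $\nu'$. $\Box$

\smallskip
A \emph{weight} is a map $w:X\to\Gamma$, extended additively to words. Let $\ell(v)$ be the first coordinate of $w(v)$. The weight is \emph{positive} if $\ell>0$ on $X$. For $\mu$ of degree $d$ we give $\mu(v)$ and $\mu(\bullet,v)$ the degree $\mathrm{wdeg}=w(v)+(0,d)$. This grades $\cH\la X\ra$ and $R_\cH\la X\ra$.

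\begin{lemma}\label{div} Let $\cH$ satisfy $\mathrm{(A)}$ and $\mathrm{(B)}$, and let $w$ be positive. Suppose that $aa_1=bb_1$ for nonzero homogeneous elements of $R_\cH\la x,y\ra$, and $\wdeg a\geq\wdeg b$. Then $a=bc$ for a homogeneous $c$.
\end{lemma}
\Proof Denote the coefficients of $a,a_1,b,b_1$ by $\mu_v,\nu_u,\mu'_{v'},\nu'_{u'}$. They are homogeneous. The function $\ell$ is constant on the words of each of the four elements, and a word has at most one prefix with a given value of $\ell$. Hence no cancellation occurs in either product.

Fix a word $u$ of $a_1$. Its value $\ell(u)$ does not exceed the value of $\ell$ on the words of $b_1$. Compare the words beginning with $u$ on the two sides. We find that the words of $a$ are exactly the products $sv'$ with $\nu'_{us}\neq0$ and $\mu'_{v'}\neq0$, and that
$$\mu_{sv'}\circ_1\nu_u=\mu'_{v'}\circ_1\nu'_{us}.$$
We have $|\mu_{sv'}|\geq|\mu'_{v'}|$. This follows from the arities if $s$ is nonempty, and from $\wdeg a\geq\wdeg b$ otherwise. By (B), $\mu_{sv'}=\mu'_{v'}\circ_1\kappa$. By (A), $\kappa\circ_1\nu_u=\nu'_{us}$, and this equation determines $\kappa=\kappa_s$ independently of $v'$. So we can take $c=\sum_s\kappa_s(\bullet,s)$. $\Box$

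\smallskip
We call an operad $\cP$ \emph{filtered} if it has increasing filtrations $\cP(n)=\bigcup_{d\geq0}\cP(n)_{\leq d}$, compatible with compositions, such that $\cP(1)_{\leq0}=K\,\id$. Let $\cG=\mathrm{gr}\,\cP$. If $\cP(1)=K\,\id$, we may take the trivial filtration, and then $\cG=\cP$.

A weight defines a degree function $\mathrm{wdeg}$ on $\cP\la X\ra$ and $R_\cP\la X\ra$, with associated graded algebras $\cG\la X\ra$ and $R_\cG\la X\ra$. The image $\bar a$ of a nonzero element $a$ in the graded algebra is its \emph{highest part}. When every letter has weight $(1,0)$ we write $\deg$ instead of $\mathrm{wdeg}$. Its values lie in the well-ordered set $\mathbb Z_{\geq1}\times\mathbb Z_{\geq0}$, and the elements of degree $(1,0)$ are the nonzero linear combinations of letters.

Let $\theta:\cP\la X\ra\to\cP\la X'\ra$ be a homomorphism, and let $X$ and $X'$ be weighted so that $\theta(x)$ has degree $w(x)$ for each $x\in X$. Define a homomorphism of $\cG$-algebras by $\bar\theta(x)=\overline{\theta(x)}$. Then, for $a\neq0$,
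\begin{equation}\label{top}
\begin{split}
&\overline{\theta(a)}=\bar\theta(\bar a)\ \text{ if }\ \bar\theta(\bar a)\neq0,\\
&\theta(a)\text{ has smaller degree than }a\ \text{ if }\ \bar\theta(\bar a)=0.
\end{split}
\end{equation}

\section{Highest parts of coordinates}

Let $\cP$ be a filtered operad, $\cG=\mathrm{gr}\,\cP$ and $F=\cP\la x,y\ra$. The endomorphism $x\mapsto f$, $y\mapsto g$ is written $(f,g)$, so that
$$(f,g)(h_1,h_2)=(h_1(f,g),h_2(f,g)).$$
A \emph{coordinate} is a component of an automorphism. Throughout this section $w$ is a positive weight on $\{x,y\}$.

A \emph{deformation} is a homomorphism $\sigma:\cG\la x,y\ra\to\cG\la x,y,z\ra$ with the following properties. It becomes the identity at $z=0$, it preserves the grading for some weight of $z$, and at least one of $\sigma(x),\sigma(y)$ contains $z$.

\begin{lemma}\label{deform} For every coordinate $g$ there is a deformation $\sigma$ with $\sigma(\bar g)=\bar g$.
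\end{lemma}
\Proof Let $(f,g)$ be an automorphism. Define $\theta:F\to\cP\la x,y,z\ra$ by $\theta(f)=f+z$ and $\theta(g)=g$. Then
$$\theta(x)=x+x_1+x_2+\ldots,\qquad\theta(y)=y+y_1+y_2+\ldots,$$
where every word of $x_i$ and $y_i$ has exactly $i$ letters $z$, and not all $x_i,y_i$ vanish. The degree of a nonzero $x_i$ or $y_i$ is a constant plus $i\,w(z)$. So there is a largest $w(z)\in\Gamma$ such that $\wdeg x_i\leq w(x)$ and $\wdeg y_i\leq w(y)$ for all nonzero $x_i,y_i$. For this value one of the inequalities is an equality, and therefore $\sigma=\bar\theta$ is a deformation.

The element $\sigma(\bar g)$ is nonzero, since it becomes $\bar g$ at $z=0$. By \eqref{top}, it is the highest part of $\theta(g)=g$. $\Box$

\smallskip
We call a homogeneous element \emph{simple} if it has the form $y+p(x)$ or $x+p(y)$. The case $p=0$ is allowed.

\begin{pr}\label{coord} Let $\cG$ be a graded suboperad of an operad $\cH$ satisfying $\mathrm{(A)}$ and $\mathrm{(B)}$. Let $g$ and $\sigma$ be as in Lemma \ref{deform}, and extend $\sigma$ to $\cH\la x,y\ra$. Then there are a simple $k\in\cH\la x,y\ra$ and an element $Q\in\cH\la t\ra$ such that
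$$\bar g=Q(k),\qquad\sigma(k)=k.$$
If $k=y+p(x)$, then $\sigma(x)$ contains $z$.
\end{pr}
\Proof We first show that $\bar g=rk$ with $r\in R_\cH\la x,y\ra$ and $k$ simple. Let $(f,g)$ be an automorphism. Both $\{x,y\}$ and $\{f,g\}$ are bases of the $R_\cP\la x,y\ra$-module $F$. Write
$$g=ax+by,\qquad x=a_1f+a_2g,\qquad y=b_1f+b_2g.$$
Then $aa_1+bb_1=0$, and $a_1,b_1$ are not both zero.

The element $\bar g$ is one of $\bar ax$, $\bar by$, $\bar ax+\bar by$. In the first two cases take $k=x$ or $k=y$. In the third case $a,b\neq0$. Since $R_\cG\la x,y\ra$ is a domain, so is $R_\cP\la x,y\ra$. Hence $a_1,b_1\neq0$ and $\bar a\bar a_1=-\bar b\bar b_1$. By symmetry we may assume $w(x)\leq w(y)$, so that $\wdeg\bar a\geq\wdeg\bar b$. Lemma \ref{div} gives $\bar a=\bar bc$, and
$$\bar g=\bar b(y+cx).$$
The element $cx$ is homogeneous of degree $w(y)$, and all its words begin with $x$. As $w$ is positive, they cannot contain $y$. So $k=y+cx$ is simple.

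Applying $\sigma$ to $\bar g=rk$, we obtain $\sigma(r)\sigma(k)=rk$. The degree in $z$ is additive, so $\sigma(k)$ does not contain $z$. Setting $z=0$ gives $\sigma(k)=k$.

By symmetry let $k=y+p(x)$. If $\sigma(x)$ did not contain $z$, then neither would $\sigma(y)=k-p(\sigma(x))$, which is impossible. Let $\tau$ be the automorphism of $\cH\la x,y,z\ra$ that fixes $x,z$ and sends $y$ to $k$. It maps $\cH\la x,y\ra$ onto itself. Write $\bar g=H(x,k)$. Then $H(\sigma(x),k)=\bar g$, and therefore
$$H(\tau^{-1}\sigma(x),y)=H(x,y).$$
The element $\tau^{-1}\sigma(x)$ contains $z$, while the right-hand side does not. By Lemma \ref{words}$(b)$, $H$ does not contain $x$. $\Box$

\section{Automorphisms and derivations}

We keep the notation of Section 3. The automorphisms $(\alpha x+p(y),y)$ and $(x,\alpha y+p(x))$, where $\alpha\in K^*$, are \emph{elementary}. Their products are \emph{tame}, and all other automorphisms are \emph{wild}. Let $L\cong GL_2(K)$ be the group of linear automorphisms. Let $T$ be the group of triangular automorphisms $(\alpha x+p(y),\beta y)$, where $\alpha,\beta\in K^*$ and $p\in\cP\la y\ra$. Together $L$ and $T$ generate the group of tame automorphisms.

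\begin{pr}\label{tame} Suppose that $\cG$ satisfies $\mathrm{(A)}$ and that the following holds:

$\mathrm{(C)}$ for every positive weight, the highest part of every coordinate of $F$ has the form $Q(k)$, where $k\in\cG\la x,y\ra$ is simple and $Q\in\cG\la t\ra$.

Then all automorphisms of $F$ are tame, and $\Aut(F)=L\ast_{L\cap T}T$.
\end{pr}
\Proof Let $\varphi=(f,g)\notin L$ be an automorphism. Put $w(x)=\deg f$ and $w(y)=\deg g$. One of these weights exceeds $(1,0)$, and the corresponding letter occurs in a component $h$ of $\varphi^{-1}$. Thus
$$\wdeg h>(1,0)=\deg\varphi(h).$$
By \eqref{top}, $\bar h(\bar f,\bar g)=0$. Here $\bar h$ is taken with respect to $w$, and $\bar f,\bar g$ with respect to $\deg$. By (C) we have $\bar h=Q(k)$, and Lemma \ref{words}$(a)$ gives $k(\bar f,\bar g)=0$. Say $k=y+p(x)$, so that $\bar g=-p(\bar f)$. Choose $\tilde p\in\cP\la x\ra$ with highest part $p$. Then $\deg(g+\tilde p(f))<\deg g$. Induction on $\deg f+\deg g$ shows that $\varphi$ is tame.

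Now consider a product
\begin{equation}\label{red}
\lambda_0\tau_1\lambda_1\cdots\tau_r\lambda_r,\qquad \tau_i\in T\setminus L,\quad\lambda_i\in L,\quad\lambda_1,\ldots,\lambda_{r-1}\notin T.
\end{equation}
Define the \emph{height} of $(f,g)$ as the sum of the two coordinates of $\max(\deg f,\deg g)$. Suppose $\deg f\leq\deg g$, which holds for $\lambda_0$. Multiplication on the right by $\tau_i$ gives $(\alpha f+p(g),\beta g)$ with $p\notin Ky$. By \eqref{top} and Lemma \ref{words}$(a)$,
\begin{equation}\label{grow}
\deg p(g)=n\deg g+(0,d),\qquad n\geq1,\quad d\geq0,\quad(n,d)\neq(1,0).
\end{equation}
So the height increases, and the first component now has the larger degree. Multiplication by an element of $L$ does not change the height. If this element is not in $T$, it restores the inequality $\deg f\leq\deg g$. Hence the height of \eqref{red} exceeds $r$. In particular, the product is not in $L$ when $r\geq1$, which proves the second statement. $\Box$

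\smallskip
Taking $\cH=\cG$ in Proposition \ref{coord}, we obtain (C). This proves our main result.

\begin{theorem}\label{main} Let $\cP$ be a filtered nonsymmetric operad over an arbitrary field such that $\mathrm{gr}\,\cP$ satisfies $\mathrm{(A)}$ and $\mathrm{(B)}$. Then all automorphisms of $F=\cP\la x,y\ra$ are tame, and $\Aut(F)=L\ast_{L\cap T}T$.
\end{theorem}

\begin{corol}\label{lnd} Under the hypotheses of Proposition \ref{tame}, let $\mathrm{char}\,K=0$. Then every locally nilpotent derivation $D$ of $F$ is conjugate to one of the form $x\mapsto p(y)$, $y\mapsto0$.
\end{corol}
\Proof The components of the automorphisms $\exp(tD)$, $t\in K$, lie in a finite-dimensional space. So their heights, and hence the lengths of their decompositions \eqref{red}, are bounded. A subgroup of bounded length in an amalgamated product is conjugate to a subgroup of a factor \cite[I.4.3, Theorem 8]{Serre}. After conjugation, either $D$ is linear, or $D(y)\in Ky$ and $D(x)\in Kx+\cP\la y\ra$. In both cases local nilpotency gives the claim. $\Box$

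\smallskip
Neither hypothesis of Theorem \ref{main} can be omitted.

\begin{ex}\rm The identity $a(bc)=0$ defines an operad whose algebra under $\circ_1$ is free on one generator, so (B) holds. The endomorphism $(x,y+xy)$ has the inverse $(x,y-xy)$. Factor out commutators and all terms of degree at least three. The Jacobian determinant of a tame automorphism then has no linear term, whereas this one equals $1+x$. So $(x,y+xy)$ is wild.
\end{ex}

\begin{ex}\rm Delete the binary operations from the associative operad. The resulting operad satisfies (A), and its free algebra consists of the noncommutative polynomials without constant and quadratic terms. Put $g=y+(x+y^2)^3$ and $f=x+y^2-g^2$. Neither $(f,g)$ nor its inverse has quadratic terms, so $(f,g)$ is an automorphism of this algebra. The ordinary degrees of its components are $12$ and $6$. Formula \eqref{grow} uses only (A), and it shows that for a tame automorphism the ratio of the larger degree to the smaller is $1$ or at least $3$. So $(f,g)$ is wild.
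\end{ex}

\section{Dendriform and differential algebras}

A \emph{tridendriform algebra} has three products $\prec,\succ,\cdot$, with sum denoted by $*$, subject to
\begin{gather*}
(a\prec b)\prec c=a\prec(b*c),\qquad(a\succ b)\prec c=a\succ(b\prec c),\\
(a*b)\succ c=a\succ(b\succ c),\qquad(a\succ b)\cdot c=a\succ(b\cdot c),\\
(a\prec b)\cdot c=a\cdot(b\succ c),\qquad(a\cdot b)\prec c=a\cdot(b\prec c),\qquad(a\cdot b)\cdot c=a\cdot(b\cdot c).
\end{gather*}
The product $*$ is associative. A \emph{dendriform algebra} is a tridendriform algebra whose product $\cdot$ is zero. An \emph{associative differential algebra} is an associative algebra with one derivation, which is part of the signature.

\begin{theorem}\label{dend} Let $F$ be the free dendriform, tridendriform or associative differential algebra in $x,y$ over an arbitrary field. Then all automorphisms of $F$ are tame, and $\Aut(F)=L\ast_{L\cap T}T$.
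\end{theorem}
\Proof By Theorem \ref{main} and Lemma \ref{free}, it is enough to check (A) and freeness under $\circ_1$. This is done in Lemmas \ref{dendA}, \ref{dendB} and \ref{diff}. $\Box$

\smallskip
Let $\cP$ be the dendriform or the tridendriform operad, with the trivial filtration. Put $\Omega=\{\succ\}$ in the first case and $\Omega=\{\succ,\cdot\}$ in the second, and let $r=|\Omega|$. Identify $\bigoplus_n\cP(n)$ with the free algebra on one generator $e$. By \cite{Lo01,LR}, it has a recursively defined basis
\begin{equation}\label{basis}
a_0\succ\big((e\prec a_1)\cdot\ldots\cdot(e\prec a_l)\big),\qquad l\geq1,
\end{equation}
where each $a_i$ is a basis element or is omitted, and $l=1$ in the dendriform case. Consequently, the series $S=\sum_n\dim\cP(n)\,t^n$ satisfies
\begin{equation}\label{series}
S=t(1+S)(1+rS).
\end{equation}

\begin{lemma}\label{dendA} The operad $\cP$ satisfies $\mathrm{(A)}$.
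\end{lemma}
\Proof We use the realization of the products by comparison of maxima (cf.\ \cite{NT}). Let $\cW(n)$ be the space of functions $\mathbb Z^n\to K$ that are invariant under adding the same integer to all arguments. For $\nu\in\cW(m)$ put
$$\mu\circ_i\nu=\mu(t_1,\ldots,t_{i-1},\max(t_i,\ldots,t_{i+m-1}),t_{i+m},\ldots)\,\nu(t_i,\ldots,t_{i+m-1}).$$
This is an operad. It satisfies (A), because a point where $\nu\neq0$ can be translated to have any prescribed maximum.

In the tridendriform case send $\prec,\succ,\cdot$ to the indicator functions of $t_1>t_2$, $t_1<t_2$, $t_1=t_2$. In the dendriform case send $\prec,\succ$ to those of $t_1\geq t_2$, $t_1<t_2$. The two sides of each defining identity then describe the same set of positions of the maximum of $t_1,t_2,t_3$ (respectively, the same leftmost position). So we obtain a homomorphism $\cP\to\cW$.

The element \eqref{basis} goes to the indicator function of the following set of tuples. The maximum is attained exactly at the positions of the displayed letters $e$ (respectively, it is first attained at the displayed $e$), and the remaining blocks lie in the sets corresponding to the $a_i$. By induction, these sets are nonempty and pairwise disjoint in each arity. Thus $\cP$ embeds in $\cW$. $\Box$

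\begin{lemma}\label{dendB} The algebra $(\bigoplus_n\cP(n),\circ_1)$ is free on generators of arity at least two.
\end{lemma}
\Proof Grade this algebra by arity minus one. Its Hilbert series is $S/t$. It is generated by the elements $\rho_\diamond(b)=e\diamond b$, where $\diamond\in\Omega\cup\{\prec\}$, because $\rho_\diamond(b)\circ_1a=a\diamond b$.

If $\diamond\in\Omega$, the identities express $a\diamond(b\diamond'c)$, for any product $\diamond'$, through products $(a\diamond''b)\diamond'''c$. They do the same for $a\prec(b*c)$. Hence $\rho_\prec(b*c)$ is decomposable, and so is $\rho_\diamond(b)$ when $\diamond\in\Omega$ and $b$ has arity at least two.

Modulo the span of the $*$-products, $b\prec c$ equals $-\sum_{\diamond\in\Omega}b\diamond c$. If $\diamond\in\Omega$ and $c$ has arity at least two, then $b\diamond c$ is a combination of products whose right factors have smaller arity. So, modulo $*$-products, every operation of arity at least two is a combination of elements $b\diamond e$ with $\diamond\in\Omega$.

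It follows that our algebra is generated by the $r+1$ elements $\rho_\diamond(e)$ together with the elements $\rho_\prec(b\diamond e)$, where $\diamond\in\Omega$ and $b$ runs over the basis. The free algebra on these generators has Hilbert series $(1-(r+1)t-rtS)^{-1}$. By \eqref{series} this equals $S/t$, so there are no relations. $\Box$

\smallskip
For rational functions $\mu(u_1,\ldots,u_n)$ and $\nu(u_1,\ldots,u_m)$ define
\begin{equation}\label{mould}
\mu\circ_i\nu=\mu(u_1,\ldots,u_{i-1},u_i+\ldots+u_{i+m-1},u_{i+m},\ldots)\,\nu(u_i,\ldots,u_{i+m-1}).
\end{equation}
This is a version of F.~Chapoton's operad of moulds \cite{Ch}. It satisfies (A), since the substitution in the first factor is injective. If every function is written in the partial sums $s_j=u_1+\ldots+u_j$ of its own variables, then
\begin{equation}\label{sums}
\mu\circ_1\nu=\mu(s_m,\ldots,s_{m+n-1})\,\nu(s_1,\ldots,s_m).
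\end{equation}

\begin{lemma}\label{diff} The operad of associative differential algebras, graded by the number of derivatives, satisfies $\mathrm{(A)}$. Under $\circ_1$ it is freely generated by the derivation $\partial$ and the product $\rho$.
\end{lemma}
\Proof The operations $\partial^{d_1}(a_1)\cdots\partial^{d_n}(a_n)$ form a basis in arity $n$. Identify them with the monomials $u_1^{d_1}\cdots u_n^{d_n}$. By the Leibniz rule, composition is given by \eqref{mould}, so (A) holds. By \eqref{sums}, the $\circ_1$-product $\partial^{d_n}\rho\,\partial^{d_{n-1}}\rho\cdots\rho\,\partial^{d_1}$ equals $s_1^{d_1}\cdots s_n^{d_n}$. These monomials form a basis. $\Box$

\section{Rota--Baxter algebras}

A \emph{Rota--Baxter algebra of weight} $\lambda\in K$ is an associative algebra with a linear operator $P$ such that
$$P(a)P(b)=P\big(aP(b)+P(a)b+\lambda ab\big).$$
By \cite{EG}, the free algebra has a basis of \emph{Rota--Baxter words}. These are the nonempty products of letters and factors $P(v)$, where $v$ is a Rota--Baxter word, in which no two factors $P(v)$ are adjacent. Filter the corresponding operad by the number of symbols $P$. The associated graded operad $\cG$ is the operad of weight $0$.

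\begin{theorem}\label{RB} Let $F$ be the free Rota--Baxter algebra of any weight in $x,y$ over an arbitrary field. Then all automorphisms of $F$ are tame, and $\Aut(F)=L\ast_{L\cap T}T$.
\end{theorem}

We apply Proposition \ref{coord} in a larger operad and then descend to $\cG$. Let $\cM(n)$ be the span of the homogeneous rational functions in $u_1,\ldots,u_n$, with composition \eqref{mould}. Grade it by minus the usual degree.

\begin{lemma}\label{MB} The operad $\cM$ satisfies $\mathrm{(A)}$ and $\mathrm{(B)}$.
\end{lemma}
\Proof Only (B) remains to be proved. Let $\mu\circ_1\nu=\mu'\circ_1\nu'$ have arity $N$, and let $\nu,\nu'$ have arities $m\leq m'$. By \eqref{sums},
$$\frac{\mu(s_m,\ldots,s_N)}{\mu'(s_{m'},\ldots,s_N)}=\frac{\nu'(s_1,\ldots,s_{m'})}{\nu(s_1,\ldots,s_m)}.$$
This homogeneous function $\kappa$ depends only on $s_m,\ldots,s_{m'}$, and $\mu=\mu'\circ_1\kappa$. $\Box$

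\smallskip
Sending the product to $1\in\cM(2)$ and $P$ to $1/u_1\in\cM(1)$ defines a graded homomorphism $\cG\to\cM$. Write $u_I=\sum_{i\in I}u_i$. The image of $\cG(n)$ is spanned by the products $\prod u_I^{-1}$ over finite families of intervals $I\subseteq\{1,\ldots,n\}$, repetitions allowed, in which any two intervals are nested or disjoint. Each symbol $P$ contributes the interval of the letters under it. We write $s$ for the sum of all variables, and $\lim_i\rho$ for the value at $u_i=\infty$ of a rational function $\rho$. This value is finite on the image of $\cG$.

\begin{lemma}\label{RB1} $(a)$ The homomorphism $\cG\to\cM$ is injective.

$(b)$ If $\rho\in\cG(n)$ and $\lim_i\rho=0$ for all $i$, then $s\rho\in\cG(n)$.

$(c)$ If $\rho\in\cG(n)$ and $n\geq2$, then all coefficients of the Laurent expansion of $\rho$ at $u_j=0$ belong to $\cG(n-1)$, as functions of the other variables.
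\end{lemma}
\Proof The map $\lim_i$ kills the image of a Rota--Baxter word if its $i$th letter lies under some $P$, and fixes it otherwise. Words of the second kind have the form $v'x_iv''$. By induction on $n$, the images of the words $v'$ are linearly independent, and so are those of the words $v''$. They involve disjoint sets of variables, so their products are independent too.

Suppose that a combination of words has image $\rho$ with $\lim_i\rho=0$ for all $i$. By the above, it involves only words in which every letter lies under some $P$. These are the words $P(v)$. Multiplication by $s$ removes the outer $P$, which proves $(b)$. Taking $\rho=0$ and using induction on the number of symbols $P$, we get $(a)$.

For $(c)$, expand $u_I^{-1}=\sum_{l\geq0}(-u_j)^lu_{I\setminus\{j\}}^{-l-1}$ whenever $j\in I\neq\{j\}$. The sets $I\setminus\{j\}$ are again nested or disjoint intervals. $\Box$

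\begin{lemma}\label{RB2} Let $\pi\in\cM(m)$ be homogeneous, $m\geq2$. Suppose that $\theta\circ_1\pi$, $\pi\circ_1\nu$ and $\pi\circ_m\nu'$ lie in $\cG$ for some nonzero homogeneous $\theta,\nu,\nu'\in\cG$. Then $\pi\in\cG$.
\end{lemma}
\Proof We may assume $\pi\neq0$. We have $\theta\circ_1\pi=\theta(s,u_{m+1},\ldots)\,\pi(u_1,\ldots,u_m)$, where $s=u_1+\ldots+u_m$. Take the lowest Laurent coefficient successively in each variable after $u_m$. Since $\theta$ is homogeneous, the result is a nonzero scalar multiple of $s^{-N}\pi$ for some integer $N$. By Lemma \ref{RB1}$(c)$ it lies in $\cG(m)$.

Treat $\pi\circ_1\nu$ in the same way, using all variables of $\nu$ except the first. At each step the factor coming from $\pi$ is regular and nonzero where the chosen variable vanishes. We obtain $u_1^{-N_1}\pi\in\cG(m)$, and similarly $u_m^{-N_m}\pi\in\cG(m)$, for some integers $N_1,N_m$.

For any $i$, at least one of $u_1,u_m$ differs from $u_i$. So $\lim_i\pi$ is finite. If $N\geq1$, then $\lim_i(s^{-N}\pi)=0$ for all $i$, and Lemma \ref{RB1}$(b)$ allows us to decrease $N$ by one. Hence we may assume $N\leq0$. Since $\cG(m)$ is closed under multiplication by $s^{-1}$, we get $\pi\in\cG(m)$. $\Box$

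\smallskip
{\sl Proof of Theorem \ref{RB}.} The operad $\cG\subseteq\cM$ satisfies (A), so by Proposition \ref{tame} it suffices to prove (C). Apply Proposition \ref{coord} with $\cH=\cM$. By symmetry we may assume that $\bar g=Q(k)$, where $k=y+p(x)$ and $\sigma(k)=k$. By homogeneity, $Q=\theta(t^n)$ for a homogeneous operation $\theta$. It is the coefficient of the word $y^n$ in $\bar g$, so $\theta\in\cG$. If $p=0$, we are done. Otherwise $p=\pi(x^m)$ for a homogeneous $\pi\in\cM(m)$.

Let $m=1$, so that $\pi=\alpha u_1^{-d}$. If $d\geq0$, then $\pi\in\cG$. If $d<0$, then $k=\pi(k')$, where $k'=x+\alpha^{-1}P^{-d}(y)$ is a simple element of $\cG\la x,y\ra$. So $\bar g=Q'(k')$, and the coefficient of $x^n$ shows that $Q'\in\cG\la t\ra$.

Let $m\geq2$. The coefficient of $x^my^{n-1}$ in $\bar g$ is $\theta\circ_1\pi$, so this operation lies in $\cG$. Next, $\sigma(k)=k$ gives
$$p(\sigma(x))-p(x)=y-\sigma(y)\in\cG\la x,y,z\ra.$$
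The element $\sigma(x)$ contains $z$. Let $q$ be its nonzero component of lowest positive degree in $z$. Taking the component of the same degree in the last formula, we find that
$$\pi(q,x,\ldots,x)+\pi(x,q,\ldots,x)+\ldots+\pi(x,\ldots,x,q)\in\cG\la x,y,z\ra.$$
Choose a word $v$ of $q$ in which the first $z$ occurs as early as possible, and let $\nu\in\cG$ be its coefficient, which is homogeneous. The word $vx^{m-1}$ occurs only in the first summand, so $\pi\circ_1\nu\in\cG$. Looking at the last $z$ instead, we get $\pi\circ_m\nu'\in\cG$ for a nonzero homogeneous $\nu'\in\cG$. By Lemma \ref{RB2}, $\pi\in\cG$. $\Box$

\smallskip
Corollary \ref{lnd} applies to all algebras of Theorems \ref{dend} and \ref{RB}. These theorems do not extend to rank three in characteristic zero. Indeed, the Anick formula
$$\big(x+z(xz-zy),\ y+(xz-zy)z,\ z\big),$$
written with the associative product, defines an automorphism in each of the four varieties. Setting $\succ$ and $\cdot$, or $\partial$, or $P$ equal to zero takes tame automorphisms to tame automorphisms of the free associative algebra. There the Anick automorphism is wild by \cite{Um}.

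\section{Zinbiel algebras}

A \emph{Zinbiel algebra} has one product $\succ$, subject to
$$a\succ(b\succ c)=(a\succ b+b\succ a)\succ c.$$
This variety is not defined by a nonsymmetric operad. Let $Z$ be its free algebra in $x,y$. By \cite{Lo95}, $Z$ has a basis of nonempty words. The product $ab=a\succ b+b\succ a$ is the shuffle product, and $u\succ[vl]$ is obtained by appending the letter $l$ to the shuffle product of $u$ and $v$. Here $[vl]$ denotes concatenation. Let $A=K1\oplus Z$ be the unital shuffle algebra, and put $1\succ b=b$.

Every $a\in Z$ can be written uniquely as $a=\partial_x(a)\succ x+\partial_y(a)\succ y$ with $\partial_x(a),\partial_y(a)\in A$. Put $\partial_x(1)=\partial_y(1)=0$. These operators delete the last letter of a word, and $\partial_l(a\succ b)=a\,\partial_l(b)$. For an endomorphism $\varphi=(f,g)$ it follows that
$$\partial_l(\varphi(a))=\varphi(\partial_xa)\,\partial_lf+\varphi(\partial_ya)\,\partial_lg.$$
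Therefore $j(\varphi)=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$ satisfies
\begin{equation}\label{chain}
j(\varphi\psi)=j(\varphi)\,\varphi(j(\psi)).
\end{equation}

In characteristic zero, $x$ and $y$ generate a polynomial subalgebra $K[x,y]$ of $A$. Its monomial $x^ay^b$ is $a!\,b!$ times the sum of all words with $a$ letters $x$ and $b$ letters $y$. Let $\Aut_0(K[x,y])$ be the group of polynomial automorphisms $(f,g)$ without constant terms. Each of them extends uniquely to an automorphism of $Z$.

\begin{theorem}\label{zinb} If $\mathrm{char}\,K=0$, then the embedding $\Aut_0(K[x,y])\to\Aut(Z)$ is an isomorphism, and all automorphisms of $Z$ are tame. If $\mathrm{char}\,K>0$, then the automorphism $(x+xy,y)$ of $Z$ is wild.
\end{theorem}

In the next three lemmas $\mathrm{char}\,K=0$. We evaluate elements of $Z$ as iterated integrals in the sense of K.-T.~Chen \cite{Chen}. The space $tK[[t]]$ is a Zinbiel algebra under $a\succ b=\int ab'$, where $\int$ is the primitive without constant term. A \emph{path} is a pair $\gamma=(\gamma_1,\gamma_2)$ of its elements. Let $a\mapsto a[\gamma]$ be the homomorphism with $x\mapsto\gamma_1$, $y\mapsto\gamma_2$, extended by $1\mapsto1$. It preserves the commutative product, and
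$$a[\gamma]'=\partial_x(a)[\gamma]\,\gamma_1'+\partial_y(a)[\gamma]\,\gamma_2'.$$

The first lemma is a known fact about hyperlogarithms (see \cite{DDMS}); we include the proof.

\begin{lemma}\label{hyper} If $\gamma_1'=1/(1-t)$ and $\gamma_2'=1/(1+t)$, then the map $a\mapsto a[\gamma]$ is injective on $A$. In particular, $A$ is a domain.
\end{lemma}
\Proof Suppose that $\sum r_v\,v[\gamma]=0$ is a nontrivial relation with $r_v\in K(t)$. Order words by length and then lexicographically. Choose the relation with the smallest possible largest word $v_0$, and normalize $r_{v_0}=1$. The word $v_0$ is nonempty. Differentiation gives a relation with coefficients $r_v'+r_{[vx]}\gamma_1'+r_{[vy]}\gamma_2'$ that involves only words smaller than $v_0$. So all these coefficients vanish.

In particular, $r_v$ is constant when $|v|=|v_0|$. If $v_0=[ul]$, then $r_u'$ is a nonzero $K$-linear combination of $1/(1-t)$ and $1/(1+t)$. But the derivative of a rational function has no residues. $\Box$

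\smallskip
For paths $\gamma$ and $\eta$, let $\delta a$ be the coefficient of $\varepsilon$ in $a[\gamma+\varepsilon\eta]$. Put
$$\omega=\omega(\gamma,\eta)=\gamma_1'\eta_2-\gamma_2'\eta_1.$$
Geometrically, $\omega$ is the component of the variation $\eta$ normal to the path $\gamma$.

\begin{lemma}\label{var} For every $a\in A$ there are finitely many $b_i,c_i\in A$ such that, for all paths $\gamma$ and $\eta$,
$$\delta a=\partial_x(a)[\gamma]\,\eta_1+\partial_y(a)[\gamma]\,\eta_2+I_a(\gamma)\,\omega,$$
where $I_a(\gamma)\,\omega=\sum_ib_i[\gamma]\int c_i[\gamma]\,\omega$.
\end{lemma}
\Proof We omit $[\gamma]$ from the notation and use induction on the length of a word. The case $a=1$ is trivial. Let $a=v\succ x$, and let $b_i,c_i$ correspond to $v$. Integrating by parts twice, we obtain
\begin{align*}
\delta a&=\int\gamma_1'\,\delta v+\int v\eta_1'=v\eta_1+\int(\gamma_1'\,\delta v-v'\eta_1)\\
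&=v\eta_1+\int\partial_y(v)\,\omega+\sum_i\int\Big((b_i\succ x)'\int c_i\omega\Big)\\
&=v\eta_1+\int\partial_y(v)\,\omega+\sum_i\Big((b_i\succ x)\int c_i\omega-\int(b_i\succ x)c_i\,\omega\Big).
\end{align*}
This has the required form. The case $a=v\succ y$ is the same, with $-\partial_x(v)$ in place of $\partial_y(v)$. $\Box$

\smallskip
Let $\mathcal O$ be the space of operators $\omega\mapsto\alpha\omega+\sum_ib_i\int c_i\omega$ on $tK[[t]]$, where $\alpha\in K$, $b_i,c_i\in K[[t]]$, and the sum is finite.

\begin{lemma}\label{volt} The composite of two nonzero operators from $\mathcal O$ is nonzero.
\end{lemma}
\Proof Each of these operators preserves $t^mK[[t]]$. So it suffices to show that a nonzero one is injective on this space for large $m$. This is clear if $\alpha\neq0$, as the integrals raise the order. If $\alpha=0$, then the series $\sum_ib_i(t)c_i(s)$ is nonzero. Let $\sum_l\alpha_lt^{d-l}s^l$ be its lowest homogeneous form. The operator sends a series with lowest term $t^m$ to
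$$\Big(\sum_l\frac{\alpha_l}{m+l+1}\Big)t^{m+d+1}+\text{higher terms}.$$
The coefficient is a nonzero rational function of $m$, so it does not vanish for large $m$. $\Box$

\smallskip
{\sl Proof of Theorem \ref{zinb}.} Let $\mathrm{char}\,K=0$, let $\varphi=(f,g)$ be an automorphism, and put $\psi=\varphi^{-1}$. Since $A$ is a graded domain, \eqref{chain} shows that $j(\varphi),j(\psi)\in K^*$.

Define $\varphi^*\gamma=(f[\gamma],g[\gamma])$. Then $\psi^*\varphi^*\gamma=\gamma$ for all paths. The variation of $\varphi^*\gamma$ in the direction $\eta$ is $(\delta f,\delta g)$. By Lemma \ref{var},
$$f[\gamma]'\,\delta g-g[\gamma]'\,\delta f=N_\varphi(\gamma)\,\omega,$$
where
$$N_\varphi(\gamma)=j(\varphi)+f[\gamma]'I_g(\gamma)-g[\gamma]'I_f(\gamma)\in\mathcal O.$$
Apply the same formula to $\psi$, the path $\varphi^*\gamma$ and the direction $(\delta f,\delta g)$. This gives $N_\psi(\varphi^*\gamma)N_\varphi(\gamma)\,\omega=\omega$. If $\gamma_1'(0)\neq0$, then $\omega(\gamma,\eta)$ runs over all of $tK[[t]]$ as $\eta$ varies.

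From now on let $\gamma$ be the path of Lemma \ref{hyper}. For every $\lambda\in K^*$ we have shown that
$$N_\psi(\varphi^*(\lambda\gamma))\,N_\varphi(\lambda\gamma)=1.$$
Both factors are polynomials in $\lambda$ with coefficients in $\mathcal O$. Since $K$ is infinite, the equality holds coefficientwise. By Lemma \ref{volt}, the product of the two leading coefficients is nonzero, so both polynomials are constant. The value of $N_\varphi(\lambda\gamma)$ at $\lambda=0$ is $j(\varphi)$. Comparing it with the value at $\lambda=1$, we obtain
\begin{equation}\label{kill}
f[\gamma]'I_g(\gamma)=g[\gamma]'I_f(\gamma).
\end{equation}

Let $E$ multiply each word by its length, and put $a^\natural=E(a)-x\,\partial_xa-y\,\partial_ya$. For $\eta=\gamma$ we have $\delta a=E(a)[\gamma]$. So Lemma \ref{var} gives $I_a(\gamma)\,\omega(\gamma,\gamma)=a^\natural[\gamma]$. Apply \eqref{kill} to $\omega(\gamma,\gamma)$ and integrate. By Lemma \ref{hyper}, we get $g^\natural\succ f=f^\natural\succ g$ in $Z$, that is,
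$$g^\natural\,\partial_xf=f^\natural\,\partial_xg,\qquad g^\natural\,\partial_yf=f^\natural\,\partial_yg.$$
As $j(\varphi)\in K^*$, it follows that $f^\natural=g^\natural=0$.

We claim that $a^\natural=0$ implies $a\in K[x,y]$. We may assume that all words of $a$ have length $n$. On such words $x\partial_x+y\partial_y=C_1+\ldots+C_n$, where $C_i$ moves the last letter to position $i$. Thus $\sum_iC_ia=na$. This linear system has rational coefficients, so its solutions are spanned by the rational ones. The operators $C_i$ permute the basis, so for a rational solution the triangle inequality for the Euclidean norm forces $C_ia=a$ for all $i$. The cycles $C_i$ generate the symmetric group. Hence $a$ is a symmetric tensor, that is, $a\in K[x,y]$.

Thus the components of $\varphi$, and likewise those of $\varphi^{-1}$, lie in $K[x,y]$. So $\varphi\in\Aut_0(K[x,y])$. By the Jung--van der Kulk theorem \cite{Jung,Kulk}, this group is generated by elementary automorphisms without constant terms. They extend to elementary automorphisms of $Z$.

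Finally, let $\mathrm{char}\,K=p>0$. The shuffle power $y^p$ is $p!$ times a word, so it vanishes and $1+y$ is invertible in $A$. Hence $\varphi=(x+xy,y)$ has the inverse $(x(1+y)^{-1},y)$. Elementary automorphisms have $j\in K^*$, and by \eqref{chain} so do all tame ones. But $j(\varphi)=1+y$. $\Box$

\end{document}
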